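# Minimax Rates for Bayesian Optimization of Process Trajectories via Local Signature Embeddings

Claude

*Autonomous unpublished manuscript*

Process trajectories are often optimized by Bayesian optimization (BO) in the latent space of an autoencoder trained on plausible protocols. Such a search cannot reach an optimum that the decoder does not generate. Here we optimize over all bounded trajectories of an unknown analytic dynamical system of arbitrary state dimension, and we determine the best possible convergence rates. The objective is a sum of absolute values of outputs, such as the total curl of a ferroelectric lattice. If only this sum is recorded, the minimax regret after $n$ experiments is $\exp(-\Theta((\log\log n)^2))$, slower than every power of $n$. If the individual outputs are recorded, BO with an explicit, untrained embedding reaches regret $n^{-1/2+o(1)}$ with noise. Without noise it reaches $n^{-(1+o(1))\log_2\log n}$ for one applied field, faster than every power of $n$. We find the sharp constant in the subpolynomial factor of the noisy rate and in the exponent of the noise-free rate. The lower bounds hold for all adaptive randomized strategies, and the upper bounds apply to the FerroSIM lattice uniformly in its size. All results are asymptotic.

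---

An automated experiment that anneals, poles or charges a material has to choose a function of time. Each trial is expensive, the possible functions form an infinite-dimensional set, and the outcome is generally a non-convex function of the choice.

Valleti, Vasudevan, Ziatdinov and Kalinin [1] addressed this problem with latent-space BO [2]. They encoded a family of electric field histories in two dimensions by a variational autoencoder, and searched that plane for the largest total curl in a ferroelectric model. Later studies of this model used deep kernels and evolutionary search [3–5]. Other methods search function spaces directly [6–8]. The closest regret analysis for a learned search space is that of Fauvel et al. [9]. Under a Matérn-$\nu$ prior on a $d_0$-dimensional manifold of designs, they bound the noisy regret by $\Delta+\widetilde O(n^{-\nu/(2\nu+d_0)})$, where the bias $\Delta$ of the manifold does not decrease with $n$. For the kernel and latent dimension of Ref. [1], the exponent is $5/14$.

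A different representation is the signature, the collection of iterated integrals of a trajectory [10,11]. It has been used in contextual bandits [12] and, on subintervals, in neural differential equations [13]. Related feature maps serve as surrogates in quantum control [14]. For analytic functionals of diffusions, Horvath et al. [15] obtain errors geometric in the truncation level, hence algebraic in the number of features. Minimax rates for generic holomorphic maps are also algebraic [16]. Xodarev [17] obtains near-parametric mean-square regression rates on fractional Brownian inputs, assuming that the target has a rapidly convergent signature expansion. Nonlinear dynamics need not have such an expansion, and optimization requires uniform error bounds. To our knowledge, the minimax rates for optimizing such dynamics have not been determined before.

Here we derive the embedding from the fact that the outcome is produced by a differential equation. Let $\mathcal U$ be the set of measurable trajectories $u:[0,1]\to[-1,1]^q$. Put $u_0\equiv1$ and $b=q+1$. The unknown system is

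$$\dot p=\sum_{i=0}^q u_i(t)V_i(p),\qquad p(0)=p^0\in\mathbb R^d,\qquad y_s(u)=g_s(p(1)),\quad s=1,\dots,M. \tag{1}$$

We use the maximum norm on $\mathbb C^d$. For $\Omega\subset\mathbb R^d$, let $\Omega_r$ be the set of complex points at distance less than $r$ from $\Omega$. The system belongs to the class $\mathcal S(B)$ if, for some $\Omega$:

- for every $u\in\mathcal U$, the solution exists on $[0,1]$ and stays in $\Omega$;
- the $V_i$ and $g_s$ are holomorphic on $\Omega_1$ and real at real points;
- $\|V_i\|\le B$ and $|g_s|\le1$ on $\Omega_1$.

The dimension $d$ is unrestricted. Other durations, amplitudes and radii of analyticity reduce to this case by rescaling. We call any output $y_s$ of such a system a *response*. As in Ref. [1], the objective is

$$f(u)=\frac1M\sum_{s=1}^M|y_s(u)|. \tag{2}$$

A strategy runs $n$ experiments, adaptively and possibly at random, and then recommends $\hat u$. Under *scalar feedback* an experiment returns $f(u)$. Under *resolved feedback* it returns $y_1(u),\dots,y_M(u)$, as in composite BO [18,19]. Every returned number carries independent $\mathcal N(0,\sigma^2)$ noise. The minimax regret is

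$$R_n=\inf_{\text{strategies}}\ \sup_{\mathcal S(B)}\ \mathbb E\Big[\sup_{\mathcal U}f-f(\hat u)\Big].$$

**Theorem 1.** *Fix $q\ge1$, $M\ge2$ and $B>0$, and let $n\to\infty$.*

*(a) Under scalar feedback, for each $\sigma\ge0$,*
$$R_n=\exp\big(-\Theta((\log\log n)^2)\big).$$

*(b) Under resolved feedback, for each $\sigma>0$,*
$$R_n=n^{-1/2}\exp\Big(\Big(\frac{\log b}{4}+o(1)\Big)\frac{\log n}{\log\log n}\Big).$$

*(c) Under resolved feedback with $\sigma=0$,*
$$R_n=\exp\Big(-(1+o(1))\frac{\log n\,\log\log n}{\log b}\Big).$$

*The upper bounds are uniform in $M$. They also hold when the experiments and the optimization are restricted to any given nonempty $\mathcal A\subset\mathcal U$. They are attained without knowledge of $B$, $d$ or the equations of motion.*

Logarithms are natural unless a base is shown. Implicit constants never depend on $d$. We first construct the embedding and apply it to the ferroelectric lattice. We then prove the upper bounds, followed by the lower bounds.

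For a word $w=w_1\cdots w_k$ in the letters $0,\dots,q$, the signature coordinate is

$$S^w(u)=\int_{0<t_1<\dots<t_k<1}u_{w_1}(t_1)\cdots u_{w_k}(t_k)\,dt,\qquad S^\emptyset=1.$$

Divide $[0,1]$ into $m$ cells of length $h=1/m$. Let $u^{(j)}$ be the restriction of $u$ to cell $j$, stretched to unit duration, and define

$$\xi_{jw}(u)=|w|!\,S^w(u^{(j)})\in[-1,1].$$

In particular, $\xi_{ji}$ is the average of $u_i$ on cell $j$.

Regard $V_i$ as the operator $\varphi\mapsto D\varphi\cdot V_i$, and put $G_w=V_{w_1}\cdots V_{w_k}\mathrm{Id}/k!$. By Cauchy's inequality, applying $V_i$ while shrinking the neighborhood by $\delta$ costs a factor of at most $B/\delta$. For $k\ge2$, taking $k-1$ steps of size $1/(2(k-1))$ gives $k!\|G_w\|\le B(2B(k-1))^{k-1}$ on $\Omega_{1/2}$. Hence, for all $k\ge1$,

$$\sum_{|w|=k}\sup_{\Omega_{1/2}}\|G_w\|\le A^k,\qquad A=\max(1,2ebB). \tag{3}$$

On a polydisc of radius $1/4$ centered in $\Omega$, the Lipschitz constants of these $G_w$ sum to at most $4A^k$, again by Cauchy's inequality. Iterating the integral form of (1) gives the Chen–Fliess expansion [11] for $p_j=p(jh)$:

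$$p_j=p_{j-1}+\sum_{w\ne\emptyset}h^{|w|}\xi_{jw}\,G_w(p_{j-1}). \tag{4}$$

It is valid for $Ah\le1/2$, because the remainder at level $k$ is at most $(Ah)^k$.

The embedding treats cell averages and longer words differently. Fix a depth $K\ge3$ and take $m=\lceil K/(\log K)^2\rceil$. With $T_\nu$ denoting the Chebyshev polynomials, let $\phi(u)\in[-1,1]^{N_K}$ list all products

$$\prod_{j\le m}\prod_{i=1}^qT_{\nu_{ji}}(\xi_{ji})\ \prod_{j\le m}\prod_{|w|\ge2}\xi_{jw}^{\kappa_{jw}},\qquad 0\le\nu_{ji}<K^2,\quad \sum_{j,w}(|w|-1)\kappa_{jw}\le K. \tag{5}$$

We call the last sum the weight of the monomial $\xi^\kappa$.

**Lemma 1.** *The dimension satisfies $K\log b\le\log N_K\le K\log b+O(K/\log K)$. For $K\ge K_0(B,q)$ and every response $y$, there is a vector $\theta$ with $\|\theta\|_2\le2^{mq}\sqrt{N_K}$ and*

$$\sup_{\mathcal U}|y-\theta\cdot\phi|\le\varepsilon_K=\exp\big(-K\log K+O(K\log\log K)\big).$$

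*Proof.* There are $mb^{l+1}$ variables of weight $l$, which gives the lower bound on $N_K$. Put $x=e^{-1/\log K}/b\le1/2$. The number of monomials of weight at most $K$ is bounded by

$$x^{-K}\prod_{l\ge1}(1-x^l)^{-mb^{l+1}}\le\exp\Big(K\log b+\frac K{\log K}+2mb\log K\Big).$$

Multiplying by the $K^{2mq}$ Chebyshev products gives the upper bound.

For the approximation, let $\delta=e^{-4A}/(24A^2)$, and take $K$ so large that $\delta m\ge2$. Consider the complex recursion

$$z_j=z_{j-1}+h\sum_{i=0}^q\alpha_{ji}V_i(z_{j-1})+\sum_{|w|\ge2}h^{|w|}\zeta^{|w|-1}\xi_{jw}G_w(z_{j-1}),\qquad z_0=p^0,$$

where $\alpha_{j0}=1$. We treat its parameters as independent variables. The vector $\alpha$ lies within distance less than $\delta$ of $[-1,1]^{mq}$, while $|\zeta|\le\delta m$ and $|\xi_{jw}|\le1$.

Choose $\alpha^\circ\in[-1,1]^{mq}$ within $\delta$ of $\alpha$. Let $p_j\in\Omega$ be the true states under the piecewise constant trajectory with values $\alpha^\circ$, and put $\Delta_j=\|z_j-p_j\|$. As long as $\Delta_{j-1}<1/4$, equations (3) and (4) give

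$$\Delta_j\le(1+4Ah)\Delta_{j-1}+Ah\delta+2Ah\sum_{k\ge2}(A\delta)^{k-1}\le(1+4Ah)\Delta_{j-1}+5A^2\delta h.$$

By induction, $\Delta_j\le5A^2\delta e^{4A}<1/4$. Therefore $H(\alpha,\zeta,\xi)=g(z_m)$ is well defined, holomorphic in $(\alpha,\zeta)$, and bounded by $1$. When $\zeta=1$ and $\alpha,\xi$ are the coordinates of an actual trajectory $u$, it equals $y(u)$.

Write $H=\sum_k\zeta^kH_k$. Cauchy's inequality gives $|H_k|\le(\delta m)^{-k}$. Truncation after $k=K$ thus changes the value at $\zeta=1$ by at most $(\delta m)^{-K}$.

To identify $H_0,\dots,H_K$, we may set $\xi_{jw}=0$ for $|w|>K+1$, since this changes $H$ by $O(\zeta^{K+1})$. The resulting function is holomorphic in finitely many variables. It depends on $\zeta$ and $\xi$ only through the products $\zeta^{|w|-1}\xi_{jw}$. Hence $H_k=\sum_\kappa c_\kappa(\alpha)\xi^\kappa$, with the sum taken over monomials of weight $k$. Cauchy's inequality on the unit polydisc in $\xi$, at $\zeta=1$, shows that each $c_\kappa$ is holomorphic and bounded by $1$.

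A function holomorphic and bounded by $1$ in the Bernstein ellipse of parameter $\rho$ has Chebyshev coefficients at most $2\rho^{-\nu}$ [20]. The ellipse with $\rho=1+\delta/2$ lies within $\delta/2$ of $[-1,1]$. Applied in each variable, this bounds the coefficients of $c_\kappa$ by $2^{mq}\rho^{-\sum\nu_{ji}}$. Discarding the terms with some $\nu_{ji}\ge K^2$ costs at most

$$N_K\,mq\,2^{mq}\rho^{-K^2}(1-1/\rho)^{-mq}=\rho^{-K^2}e^{O(K)}.$$

For large $K$ the total error is at most $2(\delta m)^{-K}$, which we take as $\varepsilon_K$. ∎

The division into cells matters. Put $a=\min(1,B/2)$, and consider $\dot p=au_1$, $p(0)=0$, with $g=1/(3-p)$. On constant trajectories $u_1\equiv x$, a linear combination of global signature coordinates up to level $k$ is a polynomial of degree at most $k$ in $x$. Since $1/(3-ax)$ has a pole, its polynomial approximation error decays only geometrically [20]. Global truncation therefore gives at best an algebraic rate in the number of features.

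We also need to count the trajectories that a response can distinguish.

**Lemma 2.** *There is $C=C(q)$ with the following property. For each integer $\ell\ge1$, the set $\mathcal U$ has a partition into at most $\exp(e^{C\ell})$ classes such that, if $\ell\ge\ell_0(B,q)$, every response varies by at most $e^{-\ell^2/2}$ on each class.*

*Proof.* Use $m=\lceil e^{2\ell}\rceil$ cells. Classify trajectories by sorting every $\xi_{jw}$ with $|w|\le\ell$ into bins of width $e^{-\ell^2}$. There are at most $(2e^{\ell^2}+1)^{mb^{\ell+1}}$ classes.

For large $\ell$ we have $Ah\le e^{-\ell}$. Let $\Delta_j$ be the distance at time $jh$ between the states driven by two trajectories of one class. While $\Delta_{j-1}<1/4$, equations (3) and (4) give

$$\Delta_j\le(1+8Ah)\Delta_{j-1}+2Ahe^{-\ell^2}+4(Ah)^{\ell+1}\le(1+8Ah)\Delta_{j-1}+6Ahe^{-\ell^2}.$$

By induction, $\Delta_j\le6Ae^{8A}e^{-\ell^2}<1/4$ for large $\ell$. The readout $g$ is $2$-Lipschitz at this distance from $\Omega$, which proves the claim. ∎

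Signature coordinates are themselves responses, up to scale. The *tree system* of depth $k$ has one state for each word of length at most $k$, with

$$p_\emptyset\equiv1,\qquad \dot p_{wi}=a\,u_i\,p_w,\qquad p_{wi}(0)=0. \tag{6}$$

Then $p_w(1)=a^{|w|}S^w(u)$. Take $\Omega=[-1,1]^d$. On $\Omega_1$ we have $|p_w|<2$ and $\|V_i\|\le2a\le B$, so this system belongs to $\mathcal S(B)$ for any readouts that are holomorphic, real at real points and bounded by $1$ there. Choosing $B=2$ and $g=p_w/2$ shows that, for $\ell\ge\ell_0(2,q)$, every $S^w$ varies by at most $2e^{-\ell^2/2}$ on each class of Lemma 2.

The embedding (5) is not trained, so the unsuitable library trajectories examined in Ref. [1] cannot distort it. Domain knowledge enters only through the optional set $\mathcal A$. In contrast, no choice of training data removes the bias of a fixed decoder.

**Proposition 1.** *Let $\mathcal Z\subset\mathbb R^{d_0}$ be bounded, and let $\mathcal D:\mathcal Z\to\mathcal U$ be Lipschitz in the $L^1$ norm. Then some system in $\mathcal S(B)$ has $\sup_{\mathcal Z}f\circ\mathcal D<\sup_{\mathcal U}f$.*

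*Proof.* Let $X(u)\in\mathbb R^{d_0+1}$ list the final tree states for the words $0^j1$, $0\le j\le d_0$. These are nonzero multiples of the moments $\int t^ju_1\,dt$, so $X(\mathcal U)$ has nonempty interior. The closure of $X(\mathcal D(\mathcal Z))$ is a Lipschitz image of a compact subset of $\mathbb R^{d_0}$, and has measure zero. Pick $u^*$ with $X(u^*)$ outside it. The output

$$y_1=\frac12-\frac{\|X(u)-X(u^*)\|_2^2}{18(d_0+1)}$$

is a nonnegative response. With all other outputs zero, it gives the required gap. ∎

We now turn to the FerroSIM model of Ref. [1], which builds on Ref. [21]. The continuous-time relaxation of its Ginzburg–Landau energy at a lattice site is

$$\gamma_0\dot p_x=-2\alpha_1p_x-4\alpha_2p_x^3-2\alpha_3p_xp_y^2-2K_c\sum_{\text{neighbors}}(p_x-p_x')-\alpha_{\rm dep}\bar p_x+E^{\rm dis}_x+E_{\max}u_x, \tag{7}$$

with the analogous equation for $p_y$. Here $\bar p$ is the lattice average and $E^{\rm dis}$ is the frozen disorder. We assume $\gamma_0>0$, $K_c\ge0$, $\alpha_2>0$ and $\alpha_3>-2\alpha_2$. The last two conditions say that the quartic energy is positive definite.

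**Corollary 1.** *Suppose that one field component is controlled over a fixed time and that the curl is recorded at each site. Then $n$ noise-free experiments suffice to maximize the mean absolute curl over all bounded field histories to within $n^{-(1-o(1))\log_2\log n}$. With noise, the upper bound of Theorem 1(b) holds with $b=2$. For fixed coefficients in (7), the bounds are uniform over lattice sizes, bounded disorder and bounded initial states.*

*Proof.* Choose $R\ge\|p^0\|$ such that

$$\big(4\alpha_2+2\min(\alpha_3,0)\big)R^3>(2|\alpha_1|+|\alpha_{\rm dep}|)R+\|E^{\rm dis}\|+E_{\max}.$$

On each face of the cube $\Omega=[-R,R]^d$, the coupling term does not point outward, and the remaining terms together point inward. The cube is therefore invariant. Each component of (7) is a polynomial, bounded on $\Omega_1$ independently of the lattice size. The finite-difference curl at a site is linear in $p$ and bounded there by $4(R+1)$. After rescaling time and dividing the curls by $4(R+1)$, Theorem 1 applies with $q=1$. ∎

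The final constant-field stage used in Ref. [1] is a restriction to a subset $\mathcal A$, so it is covered as well.

We next specify the optimizer for resolved feedback. Each output is modeled by a Gaussian process with kernel $\phi(u)\cdot\phi(u')$ and nugget $\lambda=K^{-2K}$. Write $u^1,u^2,\dots$ for the experiments, and put

$$\Lambda_t=\lambda I+\sum_{i\le t}\phi(u^i)\phi(u^i)^\top,\qquad v_t(u)=\phi(u)^\top\Lambda_t^{-1}\phi(u).$$

The posterior variance is $\lambda v_t$. We use maximum-variance acquisition, as in Ref. [22]:

1. For $t=1,\dots,n$, run a trajectory $u^t\in\mathcal A$ with $v_{t-1}(u^t)\ge\frac12\sup_{\mathcal A}v_{t-1}$.
2. Form the posterior means $\mu_s(u)=\phi(u)^\top\Lambda_n^{-1}\Phi^\top Y_s$. The matrix $\Phi$ has rows $\phi(u^t)^\top$, and $Y_s$ lists the observations of $y_s$.
3. Recommend $\hat u\in\mathcal A$ maximizing $M^{-1}\sum_s|\mu_s|$ to within $\lambda$.

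The features are continuous in $L^1$, so all choices can be made measurably from a countable dense subset of $\mathcal A$. The design does not depend on the observations.

*Proof of the upper bounds in Theorem 1.* For this optimizer, the regret is at most

$$\lambda+\frac2M\sum_s\sup_{\mathcal A}|\mu_s-y_s|.$$

It therefore suffices to estimate one response $y$ and its posterior mean $\mu$. Let $\Gamma=N_K\log(1+n/\lambda)$. The matrix determinant lemma and the arithmetic–geometric mean inequality give

$$\sum_{t=1}^n\log\big(1+v_{t-1}(u^t)\big)=\log\det(\Lambda_n/\lambda)\le\Gamma.$$

Since $v_t$ decreases with $t$, each summand is at least $\log(1+\frac12\sup v_n)$. If $\Gamma\le n$, it follows that $\sup_{\mathcal A}v_n\le4\Gamma/n$.

Take $\theta$ from Lemma 1. Let $\beta_t=y(u^t)-\theta\cdot\phi(u^t)$, and let $\eta$ be the noise vector. Then

$$\mu-y=(\theta\cdot\phi-y)-\lambda\phi^\top\Lambda_n^{-1}\theta+\phi^\top\Lambda_n^{-1}\Phi^\top\beta+Z,\qquad Z=\phi^\top\Lambda_n^{-1}\Phi^\top\eta.$$

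We have $\|\Phi\Lambda_n^{-1}\phi\|_2^2\le v_n$ and $\lambda\|\Lambda_n^{-1}\phi\|_2^2\le v_n$. When $\Gamma\le n$ and $\log n\le K^2$, the first three terms total at most

$$\varepsilon_K+2\sqrt\Gamma\,\big(K^{-K}\|\theta\|_2+\varepsilon_K\big)\le\exp\big(-K\log K+O(K\log\log K)\big). \tag{8}$$

For (c), take the largest $K$ with $K^2N_K\le n$. Lemma 1 gives $K\sim\log n/\log b$. Also $\log(1+n/\lambda)=O(K\log K)$, so $\Gamma\le n$ for large $n$. Since $Z=0$, (8) proves the bound.

For (b), take

$$K=\Big\lceil\big(1+(\log\log n)^{-1/2}\big)\frac{\log n}{2\log\log n}\Big\rceil.$$

Then $\Gamma=b^{(1+o(1))K}=n^{o(1)}$, and (8) is at most $n^{-1/2}$ for large $n$. Each $Z(u)$ is centered Gaussian with variance at most $4\sigma^2\Gamma/n$.

To control its supremum, classify $u$ by the classes of $u^{(1)},\dots,u^{(m)}$ in Lemma 2, with $\ell=\lceil C_1\sqrt{\log n}\rceil$. Within a class, each $\xi_{jw}$ used in (5) varies by at most $2(K+1)!\,e^{-\ell^2/2}$. Since $|T_\nu'|\le\nu^2$, each feature varies by at most $mqK^4+K$ times this amount. The quantities $(K+1)!$, $N_K$ and $\|\Lambda_n^{-1}\Phi^\top\|_{\rm op}\le\lambda^{-1/2}$ are all $n^{O(1)}$. For a sufficiently large constant $C_1$, therefore, $Z$ varies by at most $\|\eta\|_2/n$ within a class.

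The number $J$ of classes satisfies $\log J\le me^{C\ell}=e^{o(K)}$. The usual bound for the maximum of $J$ Gaussian variables gives

$$\mathbb E\sup_{\mathcal A}|Z|\le2\sigma\sqrt{\Gamma/n}\,\sqrt{2\log(2J)}+\sigma/\sqrt n\le n^{-1/2}b^{(1/2+o(1))K}.$$

This proves the bound in (b).

For (a), take the largest $\ell$ with $\exp(e^{C\ell})\le\sqrt n$. Choose one member of $\mathcal A$ from each class of Lemma 2 that meets $\mathcal A$. Run each choice $\lfloor\sqrt n\rfloor$ times, and recommend the one with the best average. The expected regret is at most $e^{-\ell^2/2}+O(\sigma n^{-1/4}\sqrt{\log n})$, and $\ell$ is of order $\log\log n$. ∎

The same argument covers any known objective $\Psi(y)$ with $|\Psi(y)-\Psi(y')|\le M^{-1}\sum_s|y_s-y_s'|$. It also shows that scalar feedback suffices for the fast rates when the objective is itself a response. The mean *squared* curl is an example.

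We now show that the rates cannot be improved. For scalar feedback, we construct many distinguishable trajectories by a variant of the Prouhet–Thue–Morse doubling [23]. We use Chen's identity [10]: the series $S=\sum_wS^we_{w_1}\cdots e_{w_{|w|}}$ in noncommuting variables $e_i$ is multiplicative under concatenation of trajectories.

**Lemma 3.** *For $k\ge4$, let $P=\lceil2^{k-1}/k\rceil$. There are $2^P$ trajectories in $\mathcal U$ whose vectors $(S^w)_{w\in\{0,1\}^k}$ are at mutual Euclidean distance at least $1/(k!\,4^{k^2})$.*

*Proof.* Consider strings of unit-duration pulses $u_1=\pm1$, with the other inputs zero. A pulse has signature $\exp(x_\pm)$, where $x_\pm=e_0\pm e_1$. Start from the pair of strings $(+,-)$. Replace each pair $(Q,Q')$ by the two pairs $(QcQ',\,Q'cQ)$ with $c\in\{+,-\}$. At stage $j$ the strings have length $2^j-1$.

Suppose $S(Q)-S(Q')$ has no terms below degree $j$, and let $D$ be its part of degree $j$. The new difference is

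$$\big(S(Q)-S(Q')\big)\,e^{x_c}S(Q')-S(Q')\,e^{x_c}\,\big(S(Q)-S(Q')\big).$$

It has no terms below degree $j+1$, and its part of that degree is $[D,x_c+z]$. Here $z=n_+x_++n_-x_-$ counts the pulses of $Q'$. The vectors $x_++z$ and $x_-+z$ are independent, since their determinant is $1+n_++n_-$.

Starting from $D=x_+-x_-$, induction shows that the leading differences at stage $k\ge2$ span the degree-$k$ part of the free Lie algebra on two generators. By Witt's formula [24], its dimension is

$$\frac1k\sum_{j\mid k}\text{Möb}(j)\,2^{k/j}\ge\frac{2^k-2^{k/2+1}}k\ge\frac{2^{k-1}}k.$$

Choose $P$ pairs with independent leading differences $D_1,\dots,D_P$. For $\omega\in\{0,1\}^P$, concatenate one string from each pair, taking the first member when $\omega_i=1$. The degree-$k$ signature equals a fixed tensor plus $\sum_i\omega_iD_i$, so these $2^P$ signatures are distinct.

All the concatenations have the same length $L\le4^k$. After compression to unit duration, their level-$k$ coordinates are integer multiples of $1/(k!\,L^k)$. This gives the separation. ∎

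*Proof of the lower bound in Theorem 1(a).* Take the least $k\ge4$ with $2^P\ge2(n+1)$, so that $k=O(\log\log n)$. Let $X(u)$ list the final tree states for $w\in\{0,1\}^k$, and let $u^\omega$ be the trajectories of Lemma 3. The open balls of radius $r_0=a^k/(2\,k!\,4^{k^2})$ around the points $X(u^\omega)$ are disjoint. Put

$$g^\omega=\frac14+\tau\Big(r_0^2-\sum_{w\in\{0,1\}^k}\big(p_w-X_w(u^\omega)\big)^2\Big),\qquad \tau=\frac1{40\cdot2^k}.$$

On $\Omega_1$ we have $|g^\omega-\frac14|\le\frac14$. Choose the readouts $g_1=g^\omega+\frac14$ and $g_2=g^\omega-\frac14$, and let the others vanish. This system is in $\mathcal S(B)$, and its objective is

$$f_\omega(u)=\frac1{2M}+\frac{2\tau}M\max\big(0,\ r_0^2-\|X(u)-X(u^\omega)\|_2^2\big).$$

Fix the random seed and the noise, and run the strategy on the constant objective $1/(2M)$. Its experiments and recommendation meet at most $n+1$ of the balls. For every other $\omega$, the run on $f_\omega$ is identical and has regret $2\tau r_0^2/M$. Averaging over $\omega$, the seed and the noise gives

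$$R_n\ge\tau r_0^2/M=e^{-O(k^2)}.\qquad∎$$

For resolved feedback, we need a large linear space of responses. The linear independence step below is known [25,26], and we include its proof. John's theorem was used for linear bandit lower bounds in Ref. [27].

**Lemma 4.** *Fix $r\ge2$. For $m\ge1$, put $k=rm$ and $N=(qb^{r-1})^m$. There are a map $\psi:\mathcal U\to\mathbb R^N$, a probability measure $\pi$ on the closure of $\psi(\mathcal U)$, and numbers $\beta_0=e^{-k\log k+O(k)}\le1/4$ and $1\le W\le e^{O(\sqrt{k\log k})}$ such that:*

*(i) $\|\psi(u)\|_2\le1$, the measure $\pi$ is carried by unit vectors, and $\int xx^\top d\pi=I/N$;*

*(ii) if $\sup|\theta\cdot\psi|\le\beta_0$, then $\frac12+\theta\cdot\psi$ is a response of the tree system;*

*(iii) $\mathbb E\sup_u|G\cdot\psi(u)|\le W$ for $G\sim\mathcal N(0,I_N)$.*

*Proof.* Call a word *reduced* if it is empty or ends in a nonzero letter. For $w=0^{n_1}i_1\cdots0^{n_l}i_l0^{n_{l+1}}$ with nonzero letters $i_j$,

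$$S^w=\int_{0<t_1<\dots<t_l<1}\prod_{j=1}^lu_{i_j}(t_j)\prod_{j=1}^{l+1}\frac{(t_j-t_{j-1})^{n_j}}{n_j!}\,dt,\qquad t_0=0,\quad t_{l+1}=1.$$

For fixed $i_1,\dots,i_l$, the kernels with $n_{l+1}=0$ form a basis of the polynomials in $t_1,\dots,t_l$, graded by degree. Hence every $S^v$ is a combination of reduced coordinates of length at most $|v|$.

The reduced coordinates are linearly independent. Indeed, suppose that a combination vanishes. Insert the trajectory whose input $i_j$ equals $s_j$ on an interval $I_j$, with $I_1<\dots<I_l$, and which is otherwise zero. The coefficient of $s_1\cdots s_l$ is the integral of the corresponding polynomial kernel over $I_1\times\dots\times I_l$. The intervals are arbitrary, so that kernel is zero.

Let $\mathcal W$ be the set of the $qb^{r-1}$ reduced words of length $r$. By independence, each $w\in\mathcal W$ has a finitely supported signed measure $\chi_w$ on $\mathcal U$ with $\int S^vd\chi_w=\mathbf 1_{v=w}$ for all reduced $v$ of length at most $r$. In particular, $\chi_w$ annihilates every $S^v$ with $|v|<r$. Let $C_r\ge1$ bound the total variations of these measures.

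Concatenate $m$ trajectories, each compressed to duration $1/m$. Chen's identity gives

$$S^v=m^{-k}\sum_{v=v^1\cdots v^m}\ \prod_{j=1}^mS^{v^j}(u^{(j)})\qquad(|v|=k).$$

Integrate against $\chi_{w^1}\otimes\dots\otimes\chi_{w^m}$. Only the division into $m$ blocks of length $r$ survives, since any other division contains a shorter block. Consequently, every $F=\sum_{w\in\mathcal W^m}c_wS^w$ satisfies

$$\max_w|c_w|\le m^kC_r^m\sup_{\mathcal U}|F|. \tag{9}$$

The vectors $(S^w(u))_{w\in\mathcal W^m}$ therefore span $\mathbb R^N$. Apply a linear change of coordinates so that the smallest ellipsoid containing these vectors and their negatives is the unit ball. Call the transformed vectors $\psi(u)$. John's theorem [28] states that the identity matrix is then a positive combination of matrices $xx^\top$, where the $x$ are contact points with the unit sphere. After changes of sign, these points lie in the closure of $\psi(\mathcal U)$. Normalizing the weights gives (i).

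Put $\beta_0=a^k/(4Nm^kC_r^m)$. If $\sup|F|\le\beta_0$, then (9) gives $\sum|c_w|\le a^k/4$. The readout $\frac12+a^{-k}\sum c_wp_w$ is then bounded by $1$ on $\Omega_1$, which proves (ii).

Finally, apply (9) to each coordinate of $\psi$. On a class of Lemma 2, $\psi$ varies in norm by at most $2N^{3/2}m^kC_r^me^{-\ell^2/2}$. This is at most $N^{-1/2}$ for some $\ell=O(\sqrt{k\log k})$. With $J\le\exp(e^{C\ell})$ classes, the expectation in (iii) is at most $\sqrt{2\log(2J)}+1$. ∎

*Proof of the lower bounds in Theorem 1(b) and (c).* Fix $r$ and put $b_r=(qb^{r-1})^{1/r}$. Thus $N=b_r^k$, and $b_r\to b$ as $r\to\infty$. We use systems with $y_1=\frac12+F$ and all other outputs zero. For $|F|\le\beta_0$ the objective is $(\frac12+F)/M$.

Draw $x\sim\pi$. By (i), $\sup_ux\cdot\psi(u)=1$. For any recommendation independent of $x$, (i) and Chebyshev's inequality give

$$\Pr\big(x\cdot\psi(\hat u)>\tfrac12\big)\le4/N. \tag{10}$$

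For (b), take the largest $m$ for which $\gamma=\frac\sigma2\sqrt{N/n}\le\beta_0$. Then $k\sim\log n/(2\log\log n)$. Let $\mathbb P_x$ be the law of the run when $F=\gamma\,x\cdot\psi$, and let $\mathbb P_0$ be its law when $F=0$. The chain rule for relative entropy gives

$$\int\mathrm{KL}(\mathbb P_0\|\mathbb P_x)\,d\pi=\frac{\gamma^2}{2\sigma^2}\sum_{t=1}^n\mathbb E_0\int\big(x\cdot\psi(u^t)\big)^2d\pi\le\frac{\gamma^2n}{2\sigma^2N}=\frac18.$$

By the inequalities of Pinsker and Jensen, the average total variation distance is at most $1/4$. Apply (10) under $\mathbb P_0$. For $N\ge16$, it follows that $x\cdot\psi(\hat u)\le1/2$ with probability at least $1/2$ under $\mathbb P_x$, averaged over $x$. Hence

$$R_n\ge\frac\gamma{4M}=n^{-1/2}\exp\Big(\Big(\frac{\log b_r}4+o(1)\Big)\frac{\log n}{\log\log n}\Big).$$

Letting $r\to\infty$ proves (b).

For (c), a random part of the response takes the role of the noise. Put $\gamma=64W$, and take the least $m$ with $N\ge32\gamma^2n$. Since $W=N^{o(1)}$, we have $k\sim\log n/\log b_r$. With $G\sim\mathcal N(0,I_N)$ independent of $x$, set

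$$F=\frac{\beta_0}{2\gamma}\,\theta\cdot\psi,\qquad\theta=G+\gamma x.$$

The event $\mathcal E=\{\sup|G\cdot\psi|\le8W\}$ has probability at least $7/8$ by (iii). On $\mathcal E$ we have $\sup|F|\le\beta_0$, so the system belongs to $\mathcal S(B)$. A strategy is defined for all data, so it can also be run outside $\mathcal E$.

Let $\mathbb P_x$ be the law of this run, and let $\mathbb P_0$ be the law when $\theta=G$. Condition on the seed, and orthonormalize the vectors $\psi(u^t)$ in order. An experiment in the span of the earlier ones gives no new information. Any other experiment reveals $o_t\cdot\theta$, where the new unit vector $o_t$ is determined by the past. Given the past, this number has law $\mathcal N(\gamma\,o_t\cdot x,1)$ under $\mathbb P_x$ and $\mathcal N(0,1)$ under $\mathbb P_0$. Therefore

$$\int\mathrm{KL}(\mathbb P_0\|\mathbb P_x)\,d\pi\le\frac{\gamma^2n}{2N}\le\frac1{64},$$

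and the average total variation distance is below $1/8$.

By (10), for $N\ge16$ the event $\mathcal E$ and the inequality $x\cdot\psi(\hat u)\le1/2$ hold together with probability at least $1/2$. In that case

$$\sup_u\theta\cdot\psi(u)-\theta\cdot\psi(\hat u)\ge(\gamma-8W)-(\gamma/2+8W)=\gamma/4.$$

It follows that

$$R_n\ge\frac{\beta_0}{16M}=\exp\Big(-(1+o(1))\frac{\log n\,\log\log n}{\log b_r}\Big).$$

Letting $r\to\infty$ proves (c) and completes the proof of Theorem 1. ∎

In summary, the trajectories of an analytic process can be optimized without restricting them to a learned manifold. The embedding (5) removes the decoder bias, and with resolved feedback it attains the minimax rates over all bounded trajectories. For the ferroelectric lattice this gives a global guarantee for the curl maximization of Ref. [1], with a noisy exponent of $1/2$ and a noise-free rate faster than any power of $n$.

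The choice of what to record has a large effect. Reaching accuracy $\varepsilon$ from the scalar objective alone takes $\exp\exp\big(\Theta(\sqrt{\log(1/\varepsilon)})\big)$ experiments in the worst case. With exact resolved outputs it takes $\exp\big((\log b+o(1))\log(1/\varepsilon)/\log\log(1/\varepsilon)\big)$. Any simulation that computes the total curl already computes these outputs.

These conclusions have three limitations. First, our estimates take effect only at budgets that are doubly exponential in $B$, so they do not predict performance at the budget used in Ref. [1]. Second, we count experiments and do not bound the cost of maximizing the acquisition function or the surrogate. Third, the lower bounds concern the whole class $\mathcal S(B)$, and a particular lattice with known equations may be easier.

**Data Availability Statement:**

This work is theoretical. No data, simulations or code were produced.
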